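\documentclass{amsart}
\usepackage[margin=60pt]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\lo}{\mathsf{o}}
\newcommand{\lx}{\mathsf{x}}
\newcommand{\lT}{\mathsf{T}}
\newcommand{\lS}{\mathsf{S}}

\title{Particle motion with odd parts and Stanton type identities of G\"ollnitz--Gordon type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dousse, Jang and Jouhet found binomial and non-binomial extensions of the Bressoud--G\"ollnitz--Gordon identities with the Bailey machinery, and asked whether particle motion can explain them. We show that it can. Encoding partitions by words gives a particle motion in which odd parts act as obstacles. This yields partition interpretations of both extensions, and combinatorial derivations of both from Andrews' generalisation of the G\"ollnitz--Gordon theorem. We then prove a Stanton type formula for Bailey pairs with a free parameter in the outermost sum. It produces a new family of identities modulo $4k+4$, as well as binomial identities of Slater type.
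\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

In this paper a \emph{partition} is a finite multiset of non-negative integers, so that $0$ may be a part. It is recorded by its \emph{frequency sequence} $f=(f_i)_{i\ge0}$, where $f_i$ is the multiplicity of $i$. Its \emph{size} is $|f|=\sum_i if_i$ and its \emph{length} is $\ell(f)=\sum_i f_i$. We take $0<|q|<1$ and follow the notation of~\cite{GR}:
\[
(a;q)_\infty=\prod_{i\ge0}(1-aq^i),\qquad (a;q)_n=\frac{(a;q)_\infty}{(aq^n;q)_\infty}\quad(n\in\ZZ),\qquad (a_1,\dots,a_m;q)_n=\prod_{i=1}^m(a_i;q)_n.
\]

Gordon~\cite{Go} extended the Rogers--Ramanujan identities to the set
\[
\cA_k=\{(a_t)_{t\ge0} : a_t+a_{t+1}\le k\text{ for all }t\ge0\}
\]
of frequency sequences, and Andrews~\cite{A74} found the corresponding multiple series. The G\"ollnitz--Gordon identities have a parallel extension. Fix $k\ge1$, and let $\cG_k$ be the set of partitions such that
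\[
f_{2t+1}\le1\quad\text{and}\quad f_{2t}+f_{2t+1}+f_{2t+2}\le k\qquad\text{for all }t\ge0.
\]
For $0\le u\le 2k+1$, put
\[
P(u)=\frac{(-q;q^2)_\infty}{(q^2;q^2)_\infty}\,(q^{4k+4},q^{2u+1},q^{4k+3-2u};q^{4k+4})_\infty,
\qquad\text{so that}\qquad P(u)=P(2k+1-u).
\]

\begin{thm}[Andrews~\cite{A67}]\label{thm:GGA}
For $0\le u\le k$, the generating function for the partitions $f\in\cG_k$ with $f_0=0$ and $f_1+f_2\le u$ is $P(u)$.
\end{thm}

Bressoud~\cite{Br80} gave several analytic forms of this theorem. Later, Stanton~\cite{St} extended the Andrews--Gordon identities by a second integer parameter, in a binomial and a non-binomial way. Dousse, Jang and Jouhet~\cite{DJJ} did the same for one of Bressoud's forms.

To state their result, we fix integers $j,r\ge0$ with $j+r\le k$, and set
\[
c=k-r+j.
\]
The symbol $\sum_{\mathbf s}$ denotes a sum over $s_1\ge\dots\ge s_k\ge s_{k+1}=0$, and we abbreviate
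\[
(q;q)_{\mathbf s}=\prod_{i=1}^k(q;q)_{s_i-s_{i+1}},\qquad
e_{j,r}(\mathbf s)=s_1^2+\dots+s_k^2-s_1-\dots-s_j+s_{k-r+1}+\dots+s_k .
\]
For $J\subseteq\{1,\dots,k-r\}$, let $\Pi_J(q)=\prod_{i\in J}(q^{s_{i-1}}+q^{-s_i})$, where $q^{s_0}$ is read as $0$.

\begin{thm}[{\cite[Theorems 1.11 and 1.12]{DJJ}}]\label{thm:DJJ}
For every $j$-element subset $J$ of $\{1,\dots,k-r\}$,
\begin{align}
\sum_{\mathbf s}\frac{q^{2e_{j,r}(\mathbf s)}(-q^{1+2s_k};q^2)_\infty}{(q^2;q^2)_{\mathbf s}}
&=\frac1{1+q}\sum_{m=0}^j\big(P(c+1-2m)+qP(c-2m)\big),\label{eq:nonbin}\\
\sum_{\mathbf s}\frac{q^{2e_{0,r}(\mathbf s)}\,\Pi_J(q^2)\,(-q^{1+2s_k};q^2)_\infty}{(q^2;q^2)_{\mathbf s}}
&=\frac1{1+q}\sum_{m=0}^j\binom jm\big(P(c+1-2m)+qP(c-2m)\big).\label{eq:bin}
\end{align}
\end{thm}

The case $r=0$ of~\eqref{eq:nonbin} is Bressoud's identity~\cite[(3.6)]{Br80}. Theorem~\ref{thm:DJJ} was obtained from the Bailey lemma and lattice, and no partition interpretation was given. For the set $\cA_k$, such interpretations come from particle motion, which was introduced by Warnaar~\cite{Wa} and developed in~\cite{DJK,DJJ,DJ}. The G\"ollnitz--Gordon family has been studied with a different tool, a variant of the Gordon marking (see~\cite{HZ}). It is asked in~\cite[Section 8]{DJJ} whether particle motion can prove Bressoud's identity, \eqref{eq:nonbin} and~\eqref{eq:bin}.

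\medskip
The first part of this paper answers that question. The boundary condition that appears depends on the whole initial run of odd parts.

\begin{defn}\label{def:blocked}
A partition $f\in\cG_k$ is \emph{blocked} if there is an integer $\tau\ge1$ such that
\[
f_1=f_3=\dots=f_{2\tau-1}=1,\qquad f_{2t}+f_{2t+2}=k-1\ \ (1\le t<\tau),\qquad f_{2\tau}+f_{2\tau+2}=k.
\]
Set $\chi(f)=1$ if $f$ is blocked and $\chi(f)=0$ otherwise. Define
\[
\cW_{j,r}=\{f\in\cG_k: f_0\le j\ \text{ and }\ 2f_0+f_2+\chi(f)\le k-r+j\}.
\]
\end{defn}

When $r=0$, the second inequality follows from the first, because a blocked partition has $f_0+f_2\le k-1$. Write $\operatorname{od}(f)$ and $\operatorname{ev}(f)$ for the numbers of odd and even parts of $f$.

\begin{thm}\label{thm:interp}
There is an explicit bijection proving that
\[
\sum_{f\in\cW_{j,r}}x^{\operatorname{od}(f)}y^{\operatorname{ev}(f)}q^{|f|}
=\sum_{\mathbf s}\frac{y^{s_1+\dots+s_k}\,q^{2e_{j,r}(\mathbf s)}\,(-xq^{1+2s_k};q^2)_\infty}{(q^2;q^2)_{\mathbf s}}.
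\]
In particular, the left-hand side of~\eqref{eq:nonbin} is the generating function for $\cW_{j,r}$.
\end{thm}

\begin{thm}\label{thm:interpbin}
For $f\in\cG_k$, let $\iota(f)=\max\{f_0,\ 2f_0+f_2+\chi(f)-k+r\}$. The left-hand side of~\eqref{eq:bin} equals
\[
\sum_{f\in\cW_{j,r}}\binom{j}{\lfloor (j-\iota(f))/2\rfloor}\,q^{|f|}.
\]
\end{thm}

From these two theorems and Theorem~\ref{thm:GGA} we derive Theorem~\ref{thm:DJJ} without the Bailey lemma.

\medskip
The second part of the paper gives new identities. The most familiar analytic form of Theorem~\ref{thm:GGA} attaches its extra factor to $s_1$ rather than $s_k$. It corresponds to the specialisation $b=-q^{1/2}$, which had to be set aside in~\cite[Section 4.2]{DJJ}. A Stanton type extension does exist in that case, once a correcting factor is inserted. Its product side has no denominator $1+q$.

\begin{thm}\label{thm:new}
We have
\begin{equation}\label{eq:new}
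\sum_{\mathbf s}\frac{q^{2e_{j,r}(\mathbf s)}\,(-q^{3-2s_1};q^2)_{s_1-1}\,(1+q^{1-2s_{j+1}})}{(q^2;q^2)_{\mathbf s}}=\sum_{m=0}^jP(c-2m).
\end{equation}
Both sides are the generating function for the partitions $f\in\cG_k$ with $f_0\le j$ and $2f_0+f_1+f_2\le c$. Moreover, for every $j$-element subset $J$ of $\{2,\dots,k-r\}$,
\begin{equation}\label{eq:newbin}
\sum_{\mathbf s}\frac{q^{2e_{0,r}(\mathbf s)}\,\Pi_J(q^2)\,(-q^{1-2s_1};q^2)_{s_1}}{(q^2;q^2)_{\mathbf s}}=\sum_{m=0}^j\binom jm P(c-2m).
\end{equation}
\end{thm}

It is also asked in~\cite[Section 8]{DJJ} whether the Slater type identities of that paper have binomial versions. Here is one for~\cite[Theorem 4.3]{DJJ}.

\begin{thm}\label{thm:slater}
For every $j$-element subset $J$ of $\{2,\dots,k-r\}$,
\begin{multline*}
\sum_{\mathbf s}\frac{q^{e_{0,r}(\mathbf s)-\binom{s_1}{2}}\,\Pi_J(q)\,(-1;q)_{s_1}}{(q;q)_{\mathbf s}}\\
=\frac{(-q;q)_\infty}{(q;q)_\infty}\sum_{m=0}^j\sum_{t=0}^{2r}(-1)^t\binom jm\,(q^{2k+2},q^{k+1+r+j-t-2m},q^{k+1-r-j+t+2m};q^{2k+2})_\infty .
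\end{multline*}
\end{thm}

Both theorems are special cases of Theorem~\ref{thm:master}, which holds for general Bailey pairs and contains a free parameter.

These results settle questions raised in~\cite{DJJ}, but they fall short of the central problem behind that work, a direct bijection for Gordon's theorem or for Theorem~\ref{thm:GGA}. Our combinatorial proofs use Theorem~\ref{thm:GGA} as an input.

The plan is as follows. Section~\ref{sec:motion} sets up particle motion with odd parts. Section~\ref{sec:nonbin} proves Theorem~\ref{thm:interp} and~\eqref{eq:nonbin}. Section~\ref{sec:bin} proves Theorem~\ref{thm:interpbin} and~\eqref{eq:bin}. Section~\ref{sec:bailey} treats Bailey pairs and proves Theorems~\ref{thm:new} and~\ref{thm:slater}. Section~\ref{sec:final} lists some remaining questions.

\section{Particle motion with odd parts}\label{sec:motion}

For $f\in\cG_k$, write $a_t=f_{2t}$ and $b_t=f_{2t+1}$, and put $a_{-1}=b_{-1}=0$. Then $a=(a_t)_{t\ge0}$ belongs to $\cA_k$ and
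\[
|f|=2|a|+\sum_t(2t+1)b_t.
\]
We call the integers $t\ge0$ \emph{sites}. For $t\ge-1$, \emph{link $t$} joins $t$ to $t+1$. Its \emph{capacity} and its \emph{slack} are
\[
\kappa_t=k-a_t-a_{t+1}\qquad\text{and}\qquad \sigma_t=\kappa_t-b_t ,
\]
and both are non-negative. A link is \emph{saturated} if its capacity is $0$. Thus an odd part uses up one unit of the capacity of its link.

\subsection*{Blocks and words}

\begin{lem}\label{lem:blocks}
There is a unique way to split the sites into blocks, each of which is either a \emph{singleton} $\{t\}$ with $\kappa_{t-1}>0$, or a \emph{pair} $\{t-1,t\}$ with $\kappa_{t-1}=0$.
\end{lem}

\begin{proof}
All large sites must be singletons. Going downwards, if $t$ is the largest site not yet assigned, then $\kappa_{t-1}$ determines its block. This can only fail if we reach $t=0$ and $\kappa_{-1}=0$, that is, $a_0=k$. In that case $a_1=0$ and $\kappa_0=0$, so site $1$ is not a singleton. It is not paired with $0$, so $\{1,2\}$ is a pair and $a_2=k$. Repeating the argument gives $a_{2m}=k$ for all $m$, which is absurd.
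\end{proof}

Let $a'=(a'_0,a'_1,\dots)$ list the values of $a$ on the singletons, from left to right, and put $a'_{-1}=0$.

We attach to $f$ an infinite word $w$ in the letters $\lo,\lx,\lS,\lT$ by reading the blocks from left to right. For a block whose smallest site is $t+1$, first write the \emph{run} $\lo^{\kappa_t}$, replacing its first letter by $\lx$ if $b_t=1$. Then write $\lS$ if the block is a singleton and $\lT$ if it is a pair. The link inside a pair is saturated, so every odd part is recorded.

We call $\lo,\lx$ \emph{slots} and $\lS,\lT$ \emph{separators}. Runs may be empty, and they are numbered $0,1,2,\dots$.

\begin{defn}
Let $a'\in\cA_{k-1}$, and set $m_i=k-a'_{i-1}-a'_i\ge1$ for $i\ge0$. A word $w_0\,\lS\,w_1\,\lS\,w_2\,\lS\cdots$ with finitely many letters $\lx$ and $\lT$ is \emph{admissible} for $a'$ if
\begin{itemize}
\item each \emph{segment} $w_i$ is a word in $\lo,\lx,\lT$ which has exactly $m_i$ slots and does not end with $\lT$, and
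\item each $\lx$ comes immediately after a separator.
\end{itemize}
\end{defn}

\begin{lem}\label{lem:word}
The map $f\mapsto(a',w)$ is a bijection from $\cG_k$ to the set of pairs in which $a'\in\cA_{k-1}$ and $w$ is admissible for $a'$.
\end{lem}

\begin{proof}
Consider the links which enter a block and lie between the singletons numbered $i-1$ and $i$. The values on each pair add up to $k$, so the capacities of these links add up to $k-a'_{i-1}-a'_i$. The last of them enters a singleton and has positive capacity. Hence $a'\in\cA_{k-1}$ and $w$ is admissible.

Conversely, the runs prescribe these capacities. They force a letter $\lT$ which follows exactly $u$ slots of $w_i$ to be the pair with values
\begin{equation}\label{eq:pair}
(k-a'_{i-1}-u,\ a'_{i-1}+u).
\end{equation}
Since $0\le u<m_i$, the first value exceeds $a'_i$ and the second is non-negative. The sequence $a$ built in this way has the prescribed capacities, so it lies in $\cA_k$, and its blocks are those of Lemma~\ref{lem:blocks}. Each $\lx$ places an odd part on a link of positive capacity. We thus obtain the unique preimage of $(a',w)$ in $\cG_k$.
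\end{proof}

By~\eqref{eq:pair}, moving a letter $\lT$ past one slot inside a segment transfers one unit from the left site of a saturated pair to its right site. This is the elementary particle motion of~\cite{Wa,DJK,DJJ}. The new feature is that only the letters $\lo$ will be counted as steps.

\subsection*{The insertion map}

Suppose that $w$ contains $s$ letters $\lT$. Let $\rho_p$ be the number of letters $\lo$ before the $p$th $\lT$, and let $L$ be the set of indices of the runs which begin with $\lx$.

\begin{lem}\label{lem:data}
For fixed $a'\in\cA_{k-1}$, the map $w\mapsto(\rho,L)$ is a bijection from admissible words to the pairs formed by a finite sequence of integers $0\le\rho_1\le\dots\le\rho_s$ and a finite set $L$ of positive integers.
\end{lem}

\begin{proof}
Given $(\rho,L)$, write a word letter by letter, always using the first rule that applies.
\begin{enumerate}
\item If the last letter written is the $n$th separator and $n\in L$, write $\lx$.
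\item If the current segment $w_i$ already has $m_i$ slots, write $\lS$.
\item If exactly $p-1<s$ letters $\lT$ and exactly $\rho_p$ letters $\lo$ have been written, write $\lT$.
\item Write $\lo$.
\end{enumerate}

Every admissible word follows these rules for its own data. Indeed, rule~(1) accounts for all letters $\lx$. A segment with all its slots must end, since it cannot end with $\lT$. In the remaining case the next letter is $\lT$ or $\lo$, and the value of $\rho_p$ decides which. This proves injectivity.

Conversely, the rules always produce an admissible word. A letter $\lT$ is written only when the current segment lacks a slot, and $m_i\ge1$, so there is room for a slot after every separator. The word has infinitely many separators and infinitely many letters $\lo$. By rule~(3), the number of letters $\lo$ cannot pass $\rho_p$ before the $p$th $\lT$ is written. Therefore the word has the data $(\rho,L)$.
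\end{proof}

\begin{prop}\label{prop:insert}
The map $f\mapsto(a',\rho,L)$ is a bijection from $\cG_k$ to the set of all triples with $a'\in\cA_{k-1}$ and $(\rho,L)$ as in Lemma~\ref{lem:data}. It satisfies $\operatorname{od}(f)=\#L$, $\operatorname{ev}(f)=\ell(a')+ks$, and
\begin{equation}\label{eq:weight}
|f|=2\Big(|a'|+ks(s-1)+2s\,\ell(a')+\sum_{p=1}^s\rho_p\Big)+\sum_{n\in L}(2n-1+2s).
\end{equation}
\end{prop}

\begin{proof}
Only~\eqref{eq:weight} remains to be checked. Suppose that the $p$th $\lT$ follows $u$ slots of $w_i$. The total number of slots before it is
\[
R_p=m_0+\dots+m_{i-1}+u=ki-2(a'_0+\dots+a'_{i-1})+a'_{i-1}+u .
\]
This pair starts at site $i+2(p-1)$, and it shifts every later singleton by two sites. By~\eqref{eq:pair}, its contribution to $|a|-|a'|$ is
\[
k\big(i+2(p-1)\big)+a'_{i-1}+u+2(a'_i+a'_{i+1}+\cdots)=R_p+2k(p-1)+2\ell(a').
\]
Hence $|a|=|a'|+ks(s-1)+2s\,\ell(a')+\sum_pR_p$.

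If run $n$ is preceded by $v$ letters $\lT$, then it belongs to link $n+v-1$. An $\lx$ in this run is therefore the part $2n-1+2v$. The same $\lx$ contributes $1$ to $R_p-\rho_p$ for each of the $s-v$ later letters $\lT$. Its total contribution to $|f|$ is $2n-1+2v+2(s-v)=2n-1+2s$.
\end{proof}

\begin{exam}
Take $k=3$ and the partition $(8,7,4,4,2,1,0)$, of size $26$. Here $a=(1,1,2,0,1,0,\dots)$ and $b_0=b_3=1$. The only pair is $\{1,2\}$, so $a'=(1,0,1,0,\dots)$ and
\[
w=\lo\lo\,\lS\ \ \lx\,\lT\,\lo\,\lS\ \ \lx\lo\,\lS\ \ \lo\lo\,\lS\cdots .
\]
Thus $\rho=(2)$ and $L=\{1,3\}$, and~\eqref{eq:weight} reads $26=2(2+0+4+2)+(3+7)$.
\end{exam}

Applied to partitions without odd parts, Proposition~\ref{prop:insert} is a bijection $a\mapsto(a',\rho)$ on $\cA_k$. Iterating it for $k,k-1,\dots,1$ gives a closed-form version of the insertion map of~\cite{Wa,DJK,DJJ}.

\section{A combinatorial proof of the non-binomial extension}\label{sec:nonbin}

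\subsection{The sum side}

For $h\ge0$, define
\[
\cA_h(j,c)=\{a\in\cA_h: a_0\le j,\ 2a_0+a_1\le c\},\qquad \mu_h=\max\{0,\ h-j,\ 2h-c\}.
\]
The sets $\cA_h(j,c)$ come from~\cite[Section 6]{DJJ}, and the next lemma is a one-step form of the boundary analysis made there.

\begin{lem}\label{lem:boundary}
Let $a\in\cA_h$ with $h\ge1$, and apply Section~\ref{sec:motion} with $h$ in place of $k$. Let $R_1$ be the number of slots before the first $\lT$, with $R_1=\infty$ if there is none. Then $a\in\cA_h(j,c)$ if and only if $a'\in\cA_{h-1}(j,c)$ and $R_1\ge\mu_h$.
\end{lem}

\begin{proof}
There are three cases.

If sites $0$ and $1$ are singletons, then $(a_0,a_1)=(a'_0,a'_1)$. Also $R_1\ge m_0=h-a_0$ and $R_1\ge m_0+m_1=2h-2a_0-a_1$. So the condition on $a'$ is the same as that on $a$, and it implies $R_1\ge\mu_h$.

If site $0$ is a singleton and $\{1,2\}$ is a pair, then $a_0=a'_0$ and $a_1>a'_1$ by~\eqref{eq:pair}. Moreover $R_1=2h-2a_0-a_1\ge h-a_0$. The equivalence follows.

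If $\{0,1\}$ is a pair, then $R_1=h-a_0=2h-2a_0-a_1$. Hence $a\in\cA_h(j,c)$ if and only if $R_1\ge\mu_h$. In that case $a'\in\cA_{h-1}(j,c)$ automatically, since $a'_0<a_0$ and $2a'_0+a'_1\le a'_0+h-1<a_0+h=2a_0+a_1$.
\end{proof}

\begin{lem}\label{lem:W}
A partition $f\in\cG_k$ lies in $\cW_{j,r}$ if and only if $a'\in\cA_{k-1}(j,c)$ and $\rho_p\ge\mu_k$ for all $p$.
\end{lem}

\begin{proof}
Note that $\mu_k=2k-c$, and that $\rho_1\le R_1$. By Lemma~\ref{lem:boundary}, each of the two conditions implies $a\in\cA_k(j,c)$, which in turn implies $a'\in\cA_{k-1}(j,c)$. So we may assume $a\in\cA_k(j,c)$. We must show that some $\rho_p$ is less than $2k-c$ exactly when $f$ is blocked and $2a_0+a_1=c$.

If no link $t\ge0$ is saturated, then $s=0$ and $f$ is not blocked. Otherwise, let $\tau\ge0$ be the first such link. The first pair starts at site $\tau$ or $\tau+1$, and $\sigma_\tau=0$, so
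\[
\rho_1=\sigma_{-1}+\sigma_0+\dots+\sigma_{\tau-1}.
\]
If $\tau=0$, then $f$ is not blocked and $\rho_1=k-a_0=2k-2a_0-a_1\ge2k-c$. If $\tau\ge1$, then
\[
\rho_1=2k-(2a_0+a_1)-b_0+\sigma_1+\dots+\sigma_{\tau-1}.
\]
This is less than $2k-c$ if and only if $2a_0+a_1=c$, $b_0=1$ and $\sigma_1=\dots=\sigma_{\tau-1}=0$. Links $1,\dots,\tau-1$ are not saturated, so the last two conditions say precisely that $f$ is blocked.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:interp}]
Apply Proposition~\ref{prop:insert} to $f$, then apply it to $a'$ with $k-1$ in place of $k$, and continue until $\cA_0=\{0\}$ is reached. By Lemmas~\ref{lem:boundary} and~\ref{lem:W}, this is a bijection from $\cW_{j,r}$ to the following data:
\begin{itemize}
\item a finite set $L$ of positive integers, and
\item for each $1\le h\le k$, a partition with all parts at least $\mu_h$.
\end{itemize}
Let $n_h$ be the length of the $h$th partition, and put $s_i=n_i+\dots+n_k$. The number of even parts of $f$ is $\sum_hhn_h=\sum_is_i$. The terms of~\eqref{eq:weight} which involve neither $\rho$ nor $L$ add up to twice
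\[
\sum_hhn_h(n_h-1)+2\sum_{g<h}gn_gn_h=\sum_i(s_i^2-s_i).
\]
Since $j\le k-r$, we have $\mu_h=\max\{h-j,0\}+\max\{h-k+r,0\}$, and therefore
\[
\sum_h\mu_hn_h=\sum_{i>j}s_i+\sum_{i>k-r}s_i .
\]
The $k$ partitions thus contribute $q^{2e_{j,r}(\mathbf s)}/(q^2;q^2)_{\mathbf s}$ in total. By~\eqref{eq:weight}, the set $L$ contributes $(-xq^{1+2s_k};q^2)_\infty$.
\end{proof}

\subsection{The product side}

For $c'\in\{c,c+1\}$, let
\[
\cT_{c'}=\{f\in\cG_k: f_0\le j,\ 2f_0+f_1+f_2\le c'\}.
\]
We write $T_{c'}$ and $W_{j,r}$ for the size generating functions of $\cT_{c'}$ and $\cW_{j,r}$. The next two propositions adapt the strategy of~\cite[Sections 6 and 7]{DJJ}. The map in the second one is specific to odd parts.

\begin{prop}\label{prop:T}
We have $T_{c'}=\sum_{m=0}^jP(c'-2m)$.
\end{prop}

\begin{proof}
If $f_0=m$, the only conditions on the positive parts are those of $\cG_k$ together with $f_1+f_2\le\min\{k-m,c'-2m\}$. This bound is non-negative, as $c-2j=k-r-j\ge0$. Theorem~\ref{thm:GGA} gives
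\[
T_{c'}=\sum_{m=0}^jP\big(\min\{k-m,\ c'-2m\}\big).
\]
Put $d=c'-k$, so that $d\le j+1$. For $m\ge d$, the minimum is $c'-2m$. If $d\ge1$, the remaining terms have arguments $k,k-1,\dots,k-d+1$. These are the numbers $k+d,k+d-2,\dots,k-d+2$ after each $u>k$ is replaced by $2k+1-u$. Since $P(u)=P(2k+1-u)$, the result follows.
\end{proof}

\begin{prop}\label{prop:step}
We have $\cT_c\subseteq\cW_{j,r}\subseteq\cT_{c+1}$, and there is a bijection from $\cW_{j,r}\setminus\cT_c$ to $\cT_{c+1}\setminus\cW_{j,r}$ which increases the size by $1$.
\end{prop}

\begin{proof}
The inclusions follow from $\chi(f)\le f_1\le1$. Among the partitions of $\cG_k$ with $a_0\le j$, the first difference is the set $X$ and the second is $Y_1\sqcup Y_2$, where
\begin{align*}
X&:\quad 2a_0+a_1=c,\quad b_0=1,\quad f\text{ not blocked},\\
Y_1&:\quad 2a_0+a_1=c+1,\quad b_0=0,\\
Y_2&:\quad 2a_0+a_1=c,\quad f\text{ blocked}.
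\end{align*}

Call link $t$ \emph{tight} if $b_t=1$ and $\sigma_t=0$. For $f\in X$, let $m\ge1$ be the first link after link $0$ which is not tight. It is not saturated, because $f$ is not blocked, so $\sigma_m\ge1$. Replace the part $2m-1$ by the part $2m$. This leaves $\sigma_{m-1}$ unchanged and lowers $\sigma_m$ by one, so the result lies in $\cG_k$. If $m=1$, it lies in $Y_1$. If $m\ge2$, link $m-1$ becomes saturated, and the result lies in $Y_2$ with $\tau=m-1$.

We now invert this map. A partition in $Y_1$ has $a_1\ge c+1-2j\ge1$, and we replace a part $2$ by a part $1$. A partition in $Y_2$ has $a_\tau\le k-1$, since $b_{\tau-1}=1$. Hence $a_{\tau+1}\ge1$, and we replace a part $2\tau+2$ by $2\tau+1$. The result lies in $X$, with $m=1$ in the first case and $m=\tau+1$ in the second, because link $m$ now has positive slack.
\end{proof}

\begin{proof}[Proof of~\eqref{eq:nonbin}]
Proposition~\ref{prop:step} gives $T_{c+1}-W_{j,r}=q(W_{j,r}-T_c)$, that is, $(1+q)W_{j,r}=T_{c+1}+qT_c$. Now apply Theorem~\ref{thm:interp} and Proposition~\ref{prop:T}.
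\end{proof}

\section{The binomial extension}\label{sec:bin}

Stanton~\cite{St} deduced his non-binomial identities from the binomial ones. We need the opposite passage, directly on the sum sides. We include a parameter $z$, which is $0$ in this section and free in the next.

\subsection{Preliminary results}

Let $0<|Q|<1$, and write $(Q)_n=(Q;Q)_n$. We consider sequences $\gamma=(\gamma_n)_{n\ge0}$ of at most exponential growth. This class is preserved by the operators
\[
(B\gamma)_n=\sum_{s=0}^n\frac{Q^{s^2}\gamma_s}{(Q)_{n-s}},\qquad (D^{\pm1}\gamma)_n=Q^{\pm n}\gamma_n,\qquad B^*=DB+BD^{-1}.
\]
Thus $B^*$ is $B$ with the additional factor $Q^n+Q^{-s}$.

Let $z\notin\{-1,-Q^{-1},-Q^{-2},\dots\}$. Define $E(s)$ by $E(0)=1/(1+z)$ and $E(s+1)=(1+zQ^{-s})E(s)$. We use the linear forms
\[
N_0\gamma=\sum_{s\ge0}Q^{s^2}E(s)\gamma_s,\qquad N_i=N_0D^{-1}(BD^{-1})^{i-1}\quad(i\ge1).
\]
All the series involved converge absolutely, because $|Q^{s^2}E(s)|\le C^{s+1}|Q|^{s^2/2}$ for some constant $C$.

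\begin{lem}\label{lem:ops}
We have $BB^*=B^*B$, and
\begin{align}
N_0B^*&=N_1B-zN_0B,\label{eq:N0}\\
N_1B^*&=N_2+N_0B,\label{eq:N1}\\
N_iB^*&=N_{i+1}+N_{i-1}B^2\qquad(i\ge2).\label{eq:Ni}
\end{align}
\end{lem}

\begin{proof}
The commutation appears in~\cite[Remark 3.3]{DJJ}. Here is a direct proof. The $(n,t)$ entry of $B^*B-BB^*$ is $Q^{t^2}$ times
\[
\sum_{s=t}^n\frac{Q^{s^2}\big(Q^n+Q^{-s}-Q^s-Q^{-t}\big)}{(Q)_{n-s}(Q)_{s-t}}
=\sum_{s=t+1}^n\frac{Q^{s^2-s}}{(Q)_{n-s}(Q)_{s-t-1}}-\sum_{s=t}^{n-1}\frac{Q^{s^2+s}}{(Q)_{n-s-1}(Q)_{s-t}}=0 .
\]
The same shift of $s$ gives
\[
\sum_{s\ge t}\frac{Q^{s^2}E(s)(Q^{-s}-Q^{-t})}{(Q)_{s-t}}=\sum_{s\ge t}\frac{Q^{s^2+s}E(s+1)}{(Q)_{s-t}}=\sum_{s\ge t}\frac{Q^{s^2}E(s)(Q^s+z)}{(Q)_{s-t}} .
\]
This says that $N_0D^{-1}B-N_0BD^{-1}=N_0DB+zN_0B$, which is~\eqref{eq:N0}.

For $i\ge1$ we have $N_iB^*=N_iDB+N_{i+1}$. Finally $N_1D=N_0$, and $N_iD=N_{i-1}B$ for $i\ge2$. This proves~\eqref{eq:N1} and~\eqref{eq:Ni}.
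\end{proof}

\subsection{Proofs of Theorem~\ref{thm:interpbin} and~\eqref{eq:bin}}

Let $C(j,i)$ be the number of walks from $0$ to $i$ with $j$ steps $\pm1$ which stay non-negative. These are the ballot numbers:
\[
C(j,j-2m)=\binom jm-\binom j{m-1}\qquad(0\le 2m\le j).
\]

\begin{prop}\label{prop:ballot}
The left-hand side of~\eqref{eq:bin} equals $\sum_{i=0}^jC(j,i)\,W_{i,r}$.
\end{prop}

\begin{proof}
For $j=0$ this is Theorem~\ref{thm:interp}, so let $j\ge1$. Take $Q=q^2$ and $z=0$, so that $E=1$. Put $l=k-r$, and let $\gamma$ be the image under $(BD)^r$ of the sequence $(-q^{1+2n};q^2)_\infty/(Q)_n$. For $n\ge1$, define
\[
M_0^{(n)}=N_0B^{n-1},\qquad M_i^{(n)}=N_iB^{n-i}\quad(1\le i\le n).
\]
By Theorem~\ref{thm:interp}, $W_{i,r}=M_i^{(l)}\gamma$ for $0\le i\le l$.

The left-hand side of~\eqref{eq:bin} is obtained by applying $l-1$ operators to $\gamma$, followed by a linear form. The operator attached to $s_i$, for $2\le i\le l$, is $B^*$ if $i\in J$ and $B$ otherwise. The form is $N_1$ if $1\in J$ and $N_0$ otherwise. By the commutation and~\eqref{eq:N0}, the result is always $N_1(B^*)^{j-1}B^{l-j}\gamma$.

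Lemma~\ref{lem:ops} also gives
\[
M_0^{(n)}B^*=M_1^{(n+1)},\qquad M_i^{(n)}B^*=M_{i+1}^{(n+1)}+M_{i-1}^{(n+1)}\quad(1\le i\le n).
\]
Starting from $N_1=M_1^{(1)}$, induction yields $N_1(B^*)^{j-1}=\sum_iC(j,i)M_i^{(j)}$. Apply both sides to $B^{l-j}\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:interpbin}]
By Definition~\ref{def:blocked}, $f\in\cW_{i,r}$ if and only if $\iota(f)\le i$. In Proposition~\ref{prop:ballot}, a partition $f\in\cW_{j,r}$ is therefore counted with multiplicity $\sum_{i\ge\iota(f)}C(j,i)$. This sum telescopes to the stated binomial coefficient.
\end{proof}

\begin{proof}[Proof of~\eqref{eq:bin}]
Let $U_i(Y)=\sum_{m=0}^iY^{i-2m}$. Then $(Y+Y^{-1})U_i=U_{i+1}+U_{i-1}$, with $U_{-1}=0$, so
\[
\sum_iC(j,i)U_i(Y)=(Y+Y^{-1})^j.
\]
Apply the linear map $Y^e\mapsto\big(P(k-r+e+1)+qP(k-r+e)\big)/(1+q)$, for $|e|\le j$. By~\eqref{eq:nonbin}, it sends $U_i$ to $W_{i,r}$. It sends $(Y+Y^{-1})^j$ to the right-hand side of~\eqref{eq:bin}. Proposition~\ref{prop:ballot} completes the proof.
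\end{proof}

\section{Bailey pairs with a free parameter}\label{sec:bailey}

\subsection{A general formula}

A \emph{Bailey pair} relative to $1$, in base $Q$, is a pair of sequences $(\alpha,\beta)$ such that
\[
\beta_n=\sum_{l=0}^n\frac{\alpha_l}{(Q)_{n-l}(Q)_{n+l}}\qquad(n\ge0).
\]
We assume that $\alpha$ has at most exponential growth, and then so does $\beta$. We use three known facts.
\begin{enumerate}
\item[(a)] The sequences $Q^{n^2}\alpha_n$ and $B\beta$ form a Bailey pair~\cite{A84}.
\item[(b)] The sequences $Q^{n^2}(Q^n+Q^{-n})\alpha_n$ and $B^*\beta$ form a Bailey pair~\cite[Lemma 3.2]{DJJ}.
\item[(c)] The Bailey lemma~\cite{A84}, with one parameter equal to $-Q/z$ and with the other parameter and $n$ sent to infinity, gives
\[
\sum_{s\ge0}Q^{s^2}E(s+1)\beta_s=\frac{(-z;Q)_\infty}{(Q;Q)_\infty}\sum_{n\ge0}Q^{n^2}\omega_n\alpha_n,
\qquad\text{where}\quad \omega_n=\prod_{i=1}^n\frac{1+zQ^{-i}}{1+zQ^{i-1}} .
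\]
\end{enumerate}

\begin{thm}\label{thm:master}
For every such Bailey pair and every integer $j\ge0$,
\begin{multline*}
\sum_{s_1\ge\dots\ge s_{j+1}\ge0}\frac{Q^{s_1^2+\dots+s_{j+1}^2-s_1-\dots-s_j}\,E(s_1)\,(1+zQ^{-s_{j+1}})}{(Q)_{s_1-s_2}\cdots(Q)_{s_j-s_{j+1}}}\,\beta_{s_{j+1}}\\
=\frac{(-z;Q)_\infty}{(Q;Q)_\infty}\sum_{n\ge0}Q^{(j+1)n^2}\,\omega_n\,U_j(Q^n)\,\alpha_n .
\end{multline*}
The formula remains true if the factor $Q^{-s_1-\dots-s_j}E(s_1)(1+zQ^{-s_{j+1}})$ is replaced by $E(s_1+1)\prod_{i=2}^{j+1}(Q^{s_{i-1}}+Q^{-s_i})$, and $U_j(Q^n)$ by $(Q^n+Q^{-n})^j$.
\end{thm}

\begin{proof}
The left-hand side is $V_j\beta$, where
\[
V_0=N_0+zN_1,\qquad V_j=N_jB+zN_{j+1}\quad(j\ge1).
\]
The case $j=0$ is fact~(c). By~\eqref{eq:N0} and~\eqref{eq:N1},
\[
V_0B^*=N_1B-zN_0B+z(N_2+N_0B)=V_1 .
\]
Using $BB^*=B^*B$ together with~\eqref{eq:N1} and~\eqref{eq:Ni}, we also find
\[
V_1B^*=(N_2+N_0B)B+z(N_3+N_1B^2)=V_2+V_0B^2,
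\]
and, for $j\ge2$,
\[
V_jB^*=(N_{j+1}+N_{j-1}B^2)B+z(N_{j+2}+N_jB^2)=V_{j+1}+V_{j-1}B^2 .
\]
By (a) and (b), the right-hand side of the theorem satisfies the same recurrence, because $(Y+Y^{-1})U_j=U_{j+1}+U_{j-1}$. The first claim follows by induction on $j$, for all Bailey pairs at once. The second is fact~(c) applied to $(B^*)^j\beta$.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:new} and~\ref{thm:slater}}

Let $\delta$ be the sequence $(1,0,0,\dots)$, and put $\beta^{(r)}=(DB)^r\delta$. The following pairs are well known from the Bailey lattice~\cite{AAB}. We include a short proof.

\begin{lem}\label{lem:pair}
The sequence $\beta^{(r)}$ forms a Bailey pair with the sequence given by $\alpha^{(r)}_0=1$ and
\[
\alpha^{(r)}_n=(-1)^nQ^{(r+1/2)n^2}\big(Q^{(r+1/2)n}+Q^{-(r+1/2)n}\big)\qquad(n\ge1).
\]
\end{lem}

\begin{proof}
For $r=0$ this is the unit Bailey pair~\cite{A84}. From $DB=B^*-BD^{-1}$ we obtain $\beta^{(1)}=B^*\delta-B\delta$, and $\beta^{(r+1)}=B^*\beta^{(r)}-B^2\beta^{(r-1)}$ for $r\ge1$. The stated sequences $\alpha^{(r)}$ satisfy the recurrences which correspond to these under (a) and (b).
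\end{proof}

Apply Theorem~\ref{thm:master} to $\beta=B^{k-r-j}\beta^{(r)}$. Setting $\omega_{-n}=\omega_n$, we get
\begin{equation}\label{eq:general}
\sum_{\mathbf s}\frac{Q^{e_{j,r}(\mathbf s)}\,E(s_1)\,(1+zQ^{-s_{j+1}})}{(Q;Q)_{\mathbf s}}
=\frac{(-z;Q)_\infty}{(Q;Q)_\infty}\sum_{n\in\ZZ}(-1)^nQ^{(k+3/2)n^2+(r+1/2)n}\,\omega_n\,U_j(Q^n).
\end{equation}
Since $B$ and $B^*$ commute, the second part of the theorem gives, for every $j$-element subset $J$ of $\{2,\dots,k-r\}$,
\begin{equation}\label{eq:generalbin}
\sum_{\mathbf s}\frac{Q^{e_{0,r}(\mathbf s)}\,\Pi_J(Q)\,E(s_1+1)}{(Q;Q)_{\mathbf s}}
=\frac{(-z;Q)_\infty}{(Q;Q)_\infty}\sum_{n\in\ZZ}(-1)^nQ^{(k+3/2)n^2+(r+1/2)n}\,\omega_n\,(Q^n+Q^{-n})^j .
\end{equation}
We evaluate these with the Jacobi triple product identity~\cite[(II.28)]{GR}, in the form
\begin{equation}\label{eq:jtp}
\sum_{n\in\ZZ}(-1)^nq^{Mn^2+en}=(q^{2M},q^{M+e},q^{M-e};q^{2M})_\infty .
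\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:new}]
Take $Q=q^2$ and $z=q$. Then
\[
E(s)=(-q^{3-2s};q^2)_{s-1},\qquad E(s+1)=(-q^{1-2s};q^2)_s,\qquad \omega_n=q^{-n^2}.
\]
So the left-hand sides of~\eqref{eq:general} and~\eqref{eq:generalbin} are those of~\eqref{eq:new} and~\eqref{eq:newbin}. On the right, the monomial $Q^{(2m-j)n}$ contributes
\[
\frac{(-q;q^2)_\infty}{(q^2;q^2)_\infty}\sum_{n\in\ZZ}(-1)^nq^{(2k+2)n^2+(2r+1-2j+4m)n}=P(c-2m),
\]
by~\eqref{eq:jtp}. This proves both identities. The partition interpretation is Proposition~\ref{prop:T}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:slater}]
Take $Q=z=q$ in~\eqref{eq:generalbin}. Then
\[
E(s+1)=q^{-\binom s2}(-1;q)_s,\qquad \omega_n=\frac{2q^{-n^2/2}}{q^{n/2}+q^{-n/2}} .
\]
Averaging the terms $n$ and $-n$ turns the bilateral series into
\[
\sum_{n\in\ZZ}(-1)^nq^{(k+1)n^2}(q^n+q^{-n})^j\,\frac{q^{(r+1/2)n}+q^{-(r+1/2)n}}{q^{n/2}+q^{-n/2}} .
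\]
The last quotient equals $\sum_{t=0}^{2r}(-1)^tq^{(r-t)n}$. Expand the binomial and apply~\eqref{eq:jtp}.
\end{proof}

\section{Final remarks}\label{sec:final}

\begin{enumerate}
\item The proof of Proposition~\ref{prop:ballot} uses no property of $\gamma$ beyond its growth, and the matrix $\big(C(j,i)\big)$ is unitriangular. Hence, for any innermost factor, the binomial sums and the non-binomial sums determine each other. This is the equivalence asked about in the first remark of~\cite[Section 8]{DJJ}.
\item The partition interpretation in Theorem~\ref{thm:new} was obtained by comparing product sides. A bijection between $\cT_c$ and the left-hand side of~\eqref{eq:new} should explain the factor $1+q^{1-2s_{j+1}}$. We have not constructed one.
\item Apart from the elementary manipulations of Section~\ref{sec:bin}, the only non-bijective ingredient in our proof of Theorem~\ref{thm:DJJ} is Theorem~\ref{thm:GGA}. A direct bijection for that theorem, valid for all $k$, is not provided here.
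\end{enumerate}

\end{document}
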